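\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\wt}{\widetilde}

\title{An elementary proof that the Turaev and Thurston norms agree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Friedl, Silver and Williams proved that the Thurston norm of an irreducible
link exterior in a rational homology sphere equals the Turaev complexity
function of its fundamental group. Their proof uses the virtual fibering
theorem. We give a short proof by cut and paste in a tower of double covers,
as in the classical proof of Dehn's lemma. It does not need irreducibility.
\end{abstract}

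\maketitle

\section{Introduction}

\subsection*{Definitions}
We work in the PL category. A $3$-manifold is compact, oriented and, unless
stated otherwise, connected. A \emph{surface} in it is compact, oriented and
properly embedded, and may be disconnected. For a surface or graph $Z$ with
components $Z_j$, put $\chi_-(Z)=\sum_j\max\{-\chi(Z_j),0\}$. The
\emph{Thurston norm} \cite{Th} of a class $\phi\in H^1(N;\Z)$ on a $3$-manifold
$N$ is
\[
x_N(\phi)=\min\{\chi_-(F) : F\subset N \text{ a surface dual to }\phi\}.
\]

A \emph{finite $2$-complex} is a finite connected $2$-dimensional CW-complex $Y$
in which every point has a neighbourhood homeomorphic to the cone over a finite
graph. We write $\partial Y=\emptyset$ if no point has an open neighbourhood
homeomorphic to a line or to a closed half-plane. A finite graph
$\Gamma\subset Y$ is \emph{regular} if it has a closed neighbourhood
$\Gamma\times[-1,1]$ with $\Gamma=\Gamma\times 0$. Counting signed crossings
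with a cooriented regular graph defines a class $\phi_\Gamma\in H^1(Y;\Z)$. When
$\partial Y=\emptyset$, the \emph{Turaev norm} \cite{Tu} is
\[
t_Y(\phi)=\min\{\chi_-(\Gamma) : \phi_\Gamma=\phi\}.
\]
Both $x_N$ and $t_Y$ are homogeneous and subadditive \cite{Th,Tu}, and they
extend to rational classes by homogeneity. The \emph{Turaev complexity function}
\cite{FSW} of $N$ is
\[
\bar t_N(\phi)=\inf_{(Y,f)} t_Y(\phi\circ f),\qquad \phi\in H^1(N;\Q),
\]
where $Y$ ranges over finite $2$-complexes with $\partial Y=\emptyset$, and $f$
over isomorphisms $\pi_1Y\to\pi_1N$.

\begin{theorem}\label{thm:main}
For every $3$-manifold $N$ we have $x_N\le\bar t_N$ on $H^1(N;\Q)$. If $N$ is
the exterior of a link in a rational homology sphere, then $x_N=\bar t_N$.
\end{theorem}

\subsection*{Previous work}
The equality for \emph{irreducible} link exteriors is the main theorem of
Friedl, Silver and Williams \cite[Theorem~1.2]{FSW}. They obtain
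$\bar t_N\le x_N$ from an easy construction. For the reverse inequality they
combine three results: the virtual fibering theorem, which rests on work of
Agol \cite{Ag08,Ag13}, Wise, Przytycki--Wise and Liu; Gabai's theorem that the
Thurston norm is multiplicative in finite covers \cite{Ga}; and the Alexander
norm inequalities of McMullen \cite{Mc} and Turaev \cite{Tu}. They state that
they do not know an elementary proof. Earlier they had shown, also by virtual
fibering, that the group of a genus $g$ knot is not an HNN extension over a
subgroup of rank less than $2g$ \cite[Theorem~1.3]{FSWknots}.

The hard inequality can also be derived from the $L^2$ formula for the Thurston
norm of Friedl and L\"uck \cite{FL}, together with $L^2$-Betti number bounds for
edge groups of splittings, for which see Jaikin-Zapirain, Kudlinska and
S\'anchez-Peralta \cite{JKS}. The proof in \cite{FL} again uses virtual
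fibering. I know of no earlier proof that avoids it.

\subsection*{What is new}
The proof below uses none of these results. Beyond the seminorm properties
stated above, it needs only general position, regular neighbourhoods, covering
spaces and Poincar\'e duality. It removes the irreducibility hypothesis, and it
gives $x_N\le \bar t_N$ with no condition on $\partial N$. The main step is the
following statement. For a space or group $X$, write
$\beta(X)=\dim H_1(X;\F_2)$.

\begin{theorem}\label{thm:surface}
Let $S$ be a connected surface in a $3$-manifold $N$, dual to $\phi$, and let
$B$ be the image of $\pi_1S\to\pi_1N$. Then $x_N(\phi)\le\max\{\beta(B)-1,0\}$.
\end{theorem}

To prove it we lift $S$ up a tower of double covers until it separates a
manifold whose boundary has total genus at most $\beta(B)$. We trade $S$ for the
smaller half of that boundary, and then push the result back down
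(Section~\ref{sec:tower}). To deduce Theorem~\ref{thm:main} we replace a
connected regular graph by a connected surface that has the same dual class and
carries the same subgroup of $\pi_1N$ (Sections~\ref{sec:tree}
and~\ref{sec:proof}).

The techniques are classical. Towers are due to Papakyriakopoulos \cite{Pa}, and
towers of double covers to Shapiro--Whitehead \cite{SW} and Stallings
\cite{St60}. Agol, Culler and Shalen \cite{ACS} applied them to singular
surfaces of higher genus, using Gabai's work when the surface is homologically
nontrivial at the top. Here that case does not arise, because our surface is
embedded and is forced to separate. The cut and paste is that of Thurston
\cite{Th}. Section~\ref{sec:tree} combines the usual construction of a surface
from an action on a tree (see \cite{CS}) with Stallings's ``binding tie''
argument \cite{St65}.

\section{Proof of Theorem \ref{thm:surface}}\label{sec:tower}

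For integral $2$-chains $F,F'$ in a $3$-manifold, write $F\sim F'$ if
$\partial F=\partial F'$ and the cycle $F-F'$ is null-homologous. This relation
is preserved by maps, and surfaces with $F\sim F'$ are dual to the same class.
The first lemma handles the top of the tower, and the second handles one step
down.

\begin{lemma}\label{lem:top}
Let $S$ be a connected separating surface in a $3$-manifold $C$. Then there is a
surface $F\sim S$ with $\chi_-(F)\le\max\{\beta(C)-1,0\}$.
\end{lemma}

\begin{proof}
In the exact sequence $H_2(C,\partial C)\to H_1(\partial C)\to H_1(C)$ with
$\F_2$ coefficients, both outer terms have dimension $\beta(C)$, by duality. So
the genera of the components of $\partial C$ sum to at most $\beta(C)$, and
\[
\tfrac12\chi_-(\partial C)\le\max\{\beta(C)-1,0\}.
\]
A \emph{division} of $\partial C$ is a decomposition into two subsurfaces $R_+$
and $R_-$, possibly empty, that meet along their common boundary. Orient them so
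that $\partial C=R_+-R_-$; thus $R_+\sim R_-$. The two sides of $S$ give a
division with $R_\pm\sim S$. It therefore suffices to find, for every division,
a surface $F\sim R_\pm$ with $\chi_-(F)\le\frac12\chi_-(\partial C)$. We use
induction on the number of dividing curves.

If no component of $R_+$ or $R_-$ is a disc, then
$\chi_-(R_+)+\chi_-(R_-)=\chi_-(\partial C)$. Take whichever of $R_\pm$ has
smaller $\chi_-$, and push its interior into $C$.

If a component $D$ of $R_+$ or $R_-$ is a disc, transfer it to the other side.
This gives a division with fewer curves, whose two parts are the chains
$R_\pm-D$. Let $F'\sim R_\pm-D$ be the surface given by induction. It is
disjoint from $D$. Let $F$ be the union of $F'$ and $D$, with the interior of
$D$ pushed slightly into $C$. Then $F\sim R_\pm$ and $\chi_-(F)=\chi_-(F')$.
\end{proof}

\begin{lemma}\label{lem:down}
Let $p\colon M\to C$ be a double cover of $3$-manifolds, and let $F\subset M$ be
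a surface such that $p$ is injective on $\partial F$. Then there is a surface
$F'\subset C$ with $F'\sim p(F)$ and $\chi_-(F')\le\chi_-(F)$.
\end{lemma}

\begin{proof}
Let $\tau$ be the deck involution. After a small isotopy fixing $\partial F$,
the immersion $p|_F$ is self-transverse. Then $F$ and $\tau F$ meet transversely
in finitely many interior circles. Orient these circles using the ordered pair
of normal directions of $F$ and $\tau F$. The map $\tau$ preserves the
orientation of $M$ and swaps the two normals, so it reverses the orientation of
$F\cap\tau F$. An orientation-reversing homeomorphism of a circle has a fixed
point, so $\tau c\ne c$ for each circle $c$.

Suppose that one of the circles bounds a disc in $F$. Applying $\tau$ and
passing to an innermost circle, we find a disc $D\subset\tau F$ with
$D\cap F=\partial D=:c$. Since $\tau D\subset F$, we have
$D\cap\tau D\subset c\cap\tau c=\emptyset$. So $D$ has a small neighbourhood $U$
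disjoint from $\tau U$. Surger $F$ inside $U$, replacing an annulus around $c$
by two parallel copies of $D$, one on each side of $\tau F$. This preserves the
$\sim$ class of $F$ and does not increase $\chi_-(F)$. It removes $c$ and
$\tau c$ from $F\cap\tau F$ and creates no new intersections. By repeating it,
we may assume that no circle of $F\cap\tau F$ bounds a disc in $F$.

As $p$ has degree two, the only singularities of $p(F)$ are double circles.
Oriented cut and paste along them gives an embedded surface $F'\sim p(F)$. It is
obtained by cutting $F$ along $F\cap\tau F$ and regluing the pieces. By the
previous paragraph, a piece that is a disc or sphere is a whole component of
$F$, and so is a whole component of $F'$. Hence $\chi_-(F)$ and $\chi_-(F')$
both equal the sum of $-\chi$ over the other pieces.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:surface}]
The map $H_1(S;\F_2)\to H_1(B;\F_2)$ is onto, and its kernel is spanned by
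finitely many loops in $S$ that are null-homotopic in $N$. Attach discs to $S$
along these loops. We get a finite connected complex $K\supset S$ such that
$H_1(S;\F_2)\to H_1(K;\F_2)$ is onto and $\beta(K)=\beta(B)$. The inclusion of
$S$ extends to a map $h_0\colon K\to M_0:=N$, which we take to be simplicial for
suitable triangulations.

\emph{Going up.} Given $h_i\colon K\to M_i$, let $C_i$ be a regular
neighbourhood of $X_i=h_i(K)$ in $M_i$. If $H_1(K;\F_2)\to H_1(C_i;\F_2)$ is
onto, stop. Otherwise some nonzero homomorphism $\pi_1C_i\to\F_2$ vanishes on
the image of $\pi_1K$. Let $M_{i+1}\to C_i$ be the corresponding connected
double cover, and lift $h_i$ to $h_{i+1}\colon K\to M_{i+1}$.

This process stops. Indeed, lift the triangulation of $X_i$ to its preimage in
$M_{i+1}$, so that $K\to X_{i+1}\to X_i$ are simplicial surjections. This
preimage is connected, since $C_i$ deformation retracts to $X_i$. A connected
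double cover has no section, so $X_{i+1}\to X_i$ is not a homeomorphism. Thus
$X_{i+1}$ has more simplices than $X_i$, but no more than $K$.

Each $h_i$ lifts $h_0$, so it embeds $S$. Since $C_i$ is a neighbourhood of
$X_i$, the copy $S_i=h_i(S)$ is properly embedded in both $M_i$ and $C_i$.

\emph{The top.} At the last stage $n$ we have
$\beta(C_n)\le\beta(K)=\beta(B)$, and $H_1(S_n;\F_2)\to H_1(C_n;\F_2)$ is onto.
So every loop in $C_n$ is homologous mod $2$ to a cycle in $S_n$. Such a cycle
can be pushed off the two-sided surface $S_n$. Hence every loop has even
intersection number with $S_n$, and $S_n$ separates $C_n$. Lemma~\ref{lem:top}
gives a surface $F_n\sim S_n$ in $C_n$ with
$\chi_-(F_n)\le\max\{\beta(B)-1,0\}$.

\emph{Going down.} A surface $F_{i+1}\sim S_{i+1}$ in $C_{i+1}$ has boundary
$\partial S_{i+1}$. So it is properly embedded in $M_{i+1}$, and the covering
$M_{i+1}\to C_i$ is injective on its boundary. Lemma~\ref{lem:down} gives a
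surface $F_i\sim S_i$ in $C_i$ with $\chi_-(F_i)\le\chi_-(F_{i+1})$. We end with
a surface $F_0\sim S$ in $N$ such that $\chi_-(F_0)\le\max\{\beta(B)-1,0\}$.
\end{proof}

\section{Realizing an edge group by a connected surface}\label{sec:tree}

Let $N$ be a $3$-manifold. Suppose that $G=\pi_1N$ acts on a tree $T$ with
oriented edges, preserving the orientations and transitively on edges. For
$g\in G$, let $\phi_T(g)$ be the signed number of edges in a path from a vertex
$v$ to $gv$. This is independent of $v$ and of the path, and defines a class
$\phi_T\in H^1(N;\Z)$.

\begin{lemma}\label{lem:tree}
Suppose that $\phi_T\neq0$ and that the stabilizer $B$ of an edge $e$ is
finitely generated. Then $\phi_T$ is dual to a connected surface $S\subset N$
such that the image of $\pi_1S$ in $G$ is conjugate to $B$.
\end{lemma}

\begin{proof}
For a surface $S\subset N$, let $\wt S$ be its preimage in the universal cover
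$\wt N$. A \emph{labelling} for $S$ assigns a vertex of $T$ to each component of
$\wt N\setminus\wt S$, equivariantly, so that crossing $\wt S$ in the positive
direction always changes the label from the initial to the terminal vertex of an
edge.

Labelled surfaces exist. Since $G$ acts freely on $\wt N$ and $T$ is
contractible, we can build an equivariant PL map $\wt N\to T$ one skeleton at a
time, and make it transverse to the midpoints of the edges. Let $\wt S$ be the
preimage of the midpoints, and label each complementary region by the vertex
nearest to its image.

Given a labelled surface $S$, let $W$ be the part of $\wt S$ across which the
label changes along $e$. A loop representing $g\in G$ lifts to a path whose
labels run from some vertex $v$ to $gv$. So $S$ is dual to $\phi_T$, and in
particular is nonempty. As $G$ is transitive on edges, $\wt S$ is the disjoint
union of the sets $gW$ for $gB\in G/B$, and $S=W/B$. It therefore suffices to
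make $W$ connected, since it is then a component of $\wt S$ with stabilizer $B$.

There is a finite set $A$ of arcs in $\wt N$, with endpoints on $W$, such that
\begin{enumerate}
\item[(i)] the union of $W$ and the $B$-translates of the arcs is connected;
\item[(ii)] the arcs project homeomorphically to disjoint arcs in the interior
of $N$, transverse to $S$.
\end{enumerate}
To get (i), join a component $W_0$ of $W$ to one component in each of the
finitely many $B$-orbits, and to $bW_0$ for each $b$ in a finite generating set
of $B$. General position then gives (ii). Choose $S$, its labelling and $A$ so
as to minimize the number of points, endpoints included, in which the arcs of
$A$ meet $\wt S$. We claim that $A$ is empty; by (i) this finishes the proof.

Suppose that $a\in A$. Prolong $a$ slightly at both ends and read off the labels
along it. We get an edge path in $T$ whose first and last steps both cross $e$.
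Since $T$ is a tree, this path backtracks. So $a$ has a subarc $c$ that meets
$\wt S$ exactly in its endpoints, such that the regions just beyond its two ends
have the same label $w$. Thicken $c$ to a thin cylinder $H=c\times D^2$ meeting
$\wt S$ in $\partial c\times D^2$. By (ii) we may take the translates of $H$ to
be disjoint.

For every $g\in G$, relabel the inside of $gH$ by $gw$. This gives a new
labelled surface, in which the two discs $\partial c\times D^2$ are replaced
equivariantly by the tube $c\times\partial D^2$. Now adjust $A$ as follows.
\begin{itemize}
\item If $c$ contains neither endpoint of $a$, keep $a$. It runs through the
tube.
\item If $c$ contains exactly one endpoint of $a$, replace the half of $c$ at
that endpoint by a radius of $H$. The arc now ends on the tube, which is part of
the new $W$.
\item If $c=a$, discard $a$. The tube is part of the new $W$ and makes the same
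connection.
\end{itemize}
In each case (ii) still holds. So does (i), because $W$ has changed only by
removing small discs and attaching tubes in their place. The number of
intersection points has dropped, which is a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

By homogeneity it suffices to treat integral classes.

\subsection*{The inequality $x_N\le\bar t_N$}
Let $Y$ be a finite $2$-complex with $\partial Y=\emptyset$, and identify
$\pi_1Y$ with $G=\pi_1N$ by any isomorphism. We must show that
$x_N(\phi_\Gamma)\le\chi_-(\Gamma)$ for every cooriented regular graph
$\Gamma\subset Y$. Both $\phi_\Gamma$ and $\chi_-(\Gamma)$ are sums over the
components of $\Gamma$, and $x_N$ is subadditive. So we may assume that $\Gamma$
is connected and that $\phi_\Gamma\ne0$.

Let $\wt\Gamma$ be the preimage of $\Gamma$ in the universal cover $\wt Y$. Let
$T$ be the dual graph, with a vertex for each component of
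$\wt Y\setminus\wt\Gamma$ and an edge, oriented by the coorientation, for each
component of $\wt\Gamma$. Since $\wt Y$ is simply connected, each component of
$\wt\Gamma$ separates it, so $T$ is a tree. The group $G$ acts transitively on
the edges of $T$, and $\phi_T=\phi_\Gamma$. An edge stabilizer is the image $B$
of $\pi_1\Gamma$ in $G$, which is generated by $1-\chi(\Gamma)$ elements. By
Lemma~\ref{lem:tree} and Theorem~\ref{thm:surface},
\[
x_N(\phi_\Gamma)\le\max\{\beta(B)-1,0\}\le\max\{-\chi(\Gamma),0\}=\chi_-(\Gamma).
\]

\subsection*{The inequality $\bar t_N\le x_N$ for link exteriors}
Here we follow the construction in \cite{FSW}. Let $F$ be a surface dual to
$\phi$ with $\chi_-(F)=x_N(\phi)$. A closed oriented surface in a rational
homology sphere has zero intersection number with every loop, so we may discard
the closed components of $F$. In each remaining component choose a graph: the
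boundary circle if the component is a disc, and otherwise a spine with no
vertices of valence one. The union $\Gamma$ of these graphs satisfies
$\chi_-(\Gamma)=\chi_-(F)$.

Take a product neighbourhood $F\times[-1,1]$. Triangulate the possibly
disconnected $3$-manifold $M=N\setminus(F\times(-1,1))$ so that
$\Gamma\times\{\pm1\}$ is a subcomplex, and put
\[
Y=M^{(2)}\cup(\Gamma\times[-1,1]).
\]
Attach to $Y$ the $3$-simplices of $M$, and the $3$-cell $D\times[-1,1]$ for
each disc component $D$ of $F$. The result is a deformation retract of $N$. So
$Y$ is connected and $\pi_1Y\to\pi_1N$ is an isomorphism. The space $Y$ is a
compact polyhedron in which every edge is adjacent to at least two $2$-cells, so
it is a finite $2$-complex with $\partial Y=\emptyset$. Finally, $\Gamma\times0$
is a regular graph in $Y$ representing $\phi|_Y$. Hence
$\bar t_N(\phi)\le\chi_-(\Gamma)=x_N(\phi)$. \qed

\medskip
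The same argument reproves \cite[Theorem~1.3]{FSWknots}, with mod $2$ homology
in place of rank.

\begin{corollary}
If the group of a genus $g$ knot in $S^3$ is an HNN extension with finitely
generated edge group $B$, then $\operatorname{rank}B\ge\beta(B)\ge2g$.
\end{corollary}

\begin{proof}
We may assume that $g\ge1$. Let $N$ be the knot exterior and $T$ the
Bass--Serre tree. Then $\phi_T$ generates $H^1(N;\Z)$, so $x_N(\phi_T)=2g-1>0$.
Apply Lemma~\ref{lem:tree} and Theorem~\ref{thm:surface}.
\end{proof}

\end{document}
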